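\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mun}{\mu^{\otimes n}}
\newcommand{\nun}{\nu^{\otimes n}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}

\begin{document}

\title[A short proof of the characterization of $W_2I$]{A short proof of the characterization of $W_2I$ by dimension-free concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

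\begin{abstract}
Lacker and Yeung showed that a reversible Markov process satisfies the quadratic transportation-information inequality $W_2I$ exactly when its independent copies concentrate at a rate that does not depend on their number. We give a short proof, with the same constants. Their Laplace-type principle is replaced by the formula $W_1(\nun,\mun)/\sqrt n\to W_2(\nu,\mu)$, which follows from Kantorovich duality and the variance of a sample mean. We also give direct proofs of the implications that they quote from earlier work. Neither empirical measures nor large deviation theory appear in the argument.
\end{abstract}

\maketitle

\section{Introduction}

Transportation-information inequalities bound a Wasserstein distance by a Fisher information. Guillin, L\'eonard, Wu and Yao \cite{GLWY} introduced them to describe the deviations of time averages of a Markov process. Lacker and Yeung \cite{LY} then proved that the quadratic inequality is equivalent to a dimension-free deviation bound, in analogy with Gozlan's theorem \cite{Gozlan} on Talagrand's inequality. The purpose of this note is to give a simpler proof of their result. We state the theorem, then the formula on which our proof rests, and then compare the argument with earlier ones.

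We begin with notation. Let $(E,d)$ be a complete separable metric space, $\cP(E)$ its set of Borel probability measures, and $B(E)$ its set of bounded real Borel functions. We abbreviate $\nu(f)=\int f\,\dd\nu$. For $p=1,2$, set
\[
W_p(\nu,\mu)\coloneqq\inf\big(\E[d^p(Y,Z)]\big)^{1/p}\in[0,\infty],
\]
the infimum running over random pairs with $Y\sim\nu$ and $Z\sim\mu$. Let $(X_t)_{t\ge0}$ be a measurable Markov process in $E$, and let $\mu\in\cP(E)$.

\begin{assumption}
The process is reversible and ergodic with respect to $\mu$, and its transition semigroup is strongly continuous on $L^2(\mu)$.
\end{assumption}

Write $\LL$ for the self-adjoint generator and $\cE(g,g)=\|\sqrt{-\LL}\,g\|_{L^2(\mu)}^2$ for the Dirichlet form, with domain $\DD(\cE)=\DD(\sqrt{-\LL})$. The \emph{Fisher information} is
\[
I(\nu\,|\,\mu)\coloneqq
\begin{cases}
\cE(g,g)&\text{if }\nu=g^2\mu\text{ with }0\le g\in\DD(\cE),\\
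+\infty&\text{otherwise.}
\end{cases}
\]
For $C>0$, the \emph{$W_pI(C)$ inequality} for $\mu$ is the statement that $W_p^2(\nu,\mu)\le C\,I(\nu\,|\,\mu)$ for every $\nu\in\cP(E)$.

\subsection{The characterization of Lacker and Yeung}

Give $E^n$ the metric $d_n(x,y)=(\sum_{i=1}^n d^2(x_i,y_i))^{1/2}$. Let $\bX_t=(X^1_t,\dots,X^n_t)$ consist of $n$ copies of the process, independent given their starting points. We write $\PP^n_\nu$ and $\E^n_\nu$ when $\bX_0\sim\nu$, and $\E^n_x$ when $\bX_0=x$. This process is reversible with respect to $\mun$. Its generator is denoted by $\LL_n$, and its Dirichlet form is
\begin{equation}\label{eq:sumform}
\cE^{\oplus n}(g,g)=\sum_{k=1}^n\int_{E^n}\cE\big(g(\cdot,x_{-k}),g(\cdot,x_{-k})\big)\,\mun(\dd x).
\end{equation}
Here $g(\cdot,x_{-k})$ is the function of the $k$th variable obtained by freezing the others. The domain consists of those $g\in L^2(\mun)$ for which almost all of these functions lie in $\DD(\cE)$ and the sum is finite. The information $I(\cdot\,|\,\mun)$ and the $W_pI(C)$ inequality for $\mun$ are defined from $\cE^{\oplus n}$ and $d_n$. Finally, the Feynman-Kac semigroup and its norm are
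\begin{gather*}
\mathrm P^f_{n,t}\,g(x)\coloneqq\E^n_x\Big[g(\bX_t)\exp\Big(\int_0^tf(\bX_s)\,\dd s\Big)\Big],\\
\|\mathrm P^f_{n,t}\|\coloneqq\sup\big\{\|\mathrm P^f_{n,t}\,g\|_2:\ g\ge0,\ \|g\|_2\le1\big\},
\end{gather*}
where $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mun)$.

\begin{theorem}[{\cite[Theorem 1.3]{LY}}]\label{th:main}
Suppose that $\int_E d^2(x,x_0)\,\mu(\dd x)<\infty$ for some $x_0\in E$. For each $C>0$, the four conditions below are equivalent.
\begin{enumerate}
\item The $W_2I(C)$ inequality holds for $\mu$.
\item The $W_1I(C)$ inequality holds for $\mun$, for all $n\in\N$.
\item For all $n\in\N$, $\lambda\in\R$, $t>0$ and $1$-Lipschitz $f:E^n\to\R$,
\[
\frac1t\log\|\mathrm P^{\lambda f}_{n,t}\|\le\lambda\,\mun(f)+\frac{C\lambda^2}{4}.
\]
\item For all $n\in\N$, $r,t>0$, $1$-Lipschitz $f:E^n\to\R$, and $\nu\in\cP(E^n)$ having a density in $L^2(\mun)$,
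\[
\PP^n_\nu\Big(\frac1t\int_0^tf(\bX_s)\,\dd s-\mun(f)\ge r\Big)\le\Big\|\frac{\dd\nu}{\dd\mun}\Big\|_2\,e^{-tr^2/C}.
\]
\end{enumerate}
\end{theorem}

The implications (1) $\Rightarrow$ (2) $\Leftrightarrow$ (3) $\Leftrightarrow$ (4) go back to \cite[Corollaries 2.5 and 2.13]{GLWY}. What is new in \cite{LY} is the return to (1).

\subsection{A limit formula for product measures}

The return to (1) has little to do with Markov processes. It comes from the fact that $W_1$ between high tensor powers determines $W_2$.

\begin{lemma}\label{le:limit}
For all $\nu,\mu\in\cP(E)$, with no moment condition,
\[
\lim_{n\to\infty}\frac{W_1(\nun,\mun)}{\sqrt n}=W_2(\nu,\mu).
\]
\end{lemma}

Fisher information is additive on tensor powers. So it is enough to apply (2) to $\nun$, divide by $n$, and let $n\to\infty$.

\subsection{Related literature}

The proof in \cite{LY} establishes a Laplace-type lower bound for the norms of Feynman-Kac semigroups whose potential is a function of the empirical measure. It applies this bound to a truncation of $W_2(\cdot,\mu)$, following the pattern of Gozlan's use of Sanov's theorem \cite{Gozlan}. This requires the law of large numbers for empirical measures, both weakly and in Wasserstein distance, together with the lower semicontinuity of $W_2$ and the portmanteau theorem. We keep the idea of testing on $\nun$, which is how their lower bound is proved. All of the other ingredients are replaced by a variance bound for two bounded real sample means. The Laplace principle of \cite{LY} has its own interest, and we do not reprove it.

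The closest relatives of Lemma \ref{le:limit} that we know are due to Yu and Tan \cite{YT}, for finite alphabets, and to Yu \cite{Yu}, for Polish spaces under a uniform continuity hypothesis on the transport cost. They use the method of types and Sanov's theorem to find the exponential rate at which it becomes impossible for a coupling of two tensor powers to beat the optimal cost per coordinate. Lemma \ref{le:limit} is a rate-free form of this phenomenon. Averages of Kantorovich potentials along i.i.d.\ samples were used by Gozlan and L\'eonard \cite{GL} to characterize transportation-entropy inequalities.

For the other implications, \cite{LY} relies on \cite{GLWY}. There, (1) $\Rightarrow$ (2) is proved with optimal couplings of conditional laws, and (4) $\Rightarrow$ (2) with Wu's large deviation lower bound for occupation measures \cite[Theorem B.1]{WuUI}. For the first we use a telescoping sum, which adapts Maurey's tensorization of infimum convolution inequalities \cite{Maurey}. For the second we use the familiar device of locating a spectrum from the growth of the semigroup. The steps (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are essentially those of \cite{Wu,GLWY}.

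\subsection{Organization of the paper}

Section \ref{se:converse} proves Lemma \ref{le:limit} and the implication (2) $\Rightarrow$ (1). For a reader who accepts the results of \cite{GLWY} quoted in \cite{LY}, that section is the whole proof. Section \ref{se:rest} proves those results as well, so that Theorem \ref{th:main} rests only on Kantorovich duality, the Feynman-Kac formula and the spectral theorem.

\section{From $W_1I$ for products to $W_2I$}\label{se:converse}

We use Kantorovich duality \cite[Theorem 5.10(i)]{Villani} in the following form. For $p=1,2$ and any probability measures $\nu,\mu$ on a complete separable metric space $(E,d)$,
\begin{equation}\label{eq:K}
W_p^p(\nu,\mu)=\sup\big\{\nu(u)-\mu(v):\ u,v\in B(E),\ u(y)-v(z)\le d^p(y,z)\ \text{for all }y,z\big\}.
\end{equation}
Both sides may be infinite.

\begin{proof}[Proof of Lemma \ref{le:limit}]
Taking $n$ independent copies of a coupling of $\nu$ and $\mu$ and applying Jensen's inequality gives $W_1(\nun,\mun)\le\sqrt n\,W_2(\nu,\mu)$.

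For the lower bound we may assume $W_2(\nu,\mu)>0$. Take $(u,v)$ as in \eqref{eq:K}, with $p=2$ and $m\coloneqq\nu(u)-\mu(v)>0$. Let $(Y,Z)$ be any coupling of $\nun$ and $\mun$, and put
\[
D\coloneqq\frac{d_n(Y,Z)}{\sqrt n},\qquad S\coloneqq\frac1n\sum_{i=1}^nu(Y_i)-\frac1n\sum_{i=1}^nv(Z_i).
\]
The constraint on $(u,v)$ gives $S\le D^2$. It follows that
\begin{equation}\label{eq:pointwise}
m\le\sqrt m\,D+|S-m|.
\end{equation}
Indeed, this is clear if $D\ge\sqrt m$, and otherwise $S\le D^2\le\sqrt m\,D$.

Whatever the coupling, each of the two terms of $S$ is a mean of i.i.d.\ variables. Their standard deviations are at most $\|u\|_\infty/\sqrt n$ and $\|v\|_\infty/\sqrt n$, so $\E|S-m|\le(\|u\|_\infty+\|v\|_\infty)/\sqrt n$. Take expectations in \eqref{eq:pointwise} and minimize over couplings:
\[
\frac{W_1(\nun,\mun)}{\sqrt n}\ge\sqrt m-\frac{\|u\|_\infty+\|v\|_\infty}{\sqrt{mn}}.
\]
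The lower limit of the left side is thus at least $\sqrt m$. By \eqref{eq:K}, the supremum of $\sqrt m$ over all such $(u,v)$ is $W_2(\nu,\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, $(2)\Rightarrow(1)$]
We need only consider $\nu=g^2\mu$ with $0\le g\in\DD(\cE)$. The square root of the density of $\nun$ is $g(x_1)\cdots g(x_n)$. Since $\mu(g^2)=1$, each term of \eqref{eq:sumform} for this function equals $\cE(g,g)$. Hence $I(\nun\,|\,\mun)=nI(\nu\,|\,\mu)$, and Lemma \ref{le:limit} and (2) give
\[
W_2^2(\nu,\mu)=\lim_{n\to\infty}\frac{W_1^2(\nun,\mun)}{n}\le C\,I(\nu\,|\,\mu).\qedhere
\]
\end{proof}

\begin{remark}
Additivity on tensor powers is the only property of $I$ that was used. Relative entropy has it too, as do both abstract tensorizations in \cite[Section 4]{LY}. The same line therefore proves the passage from $W_1$ to $W_2$ in those settings. In particular, it proves the form of Gozlan's theorem stating that the $W_1$ transportation-entropy inequality for all $\mun$, with a common constant, implies Talagrand's inequality for $\mu$ with that constant.
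\end{remark}

\section{The remaining implications}\label{se:rest}

We first rewrite condition (2). For $p=1$ it suffices in \eqref{eq:K} to take $u=v$ bounded and $1$-Lipschitz, because $y\mapsto\inf_z(v(z)+d(y,z))$ is $1$-Lipschitz and lies between $u$ and $v$. Also, $w^2/C=\sup_{\lambda>0}(\lambda w-C\lambda^2/4)$ for $w\in[0,\infty]$. Thus (2) says precisely that, for all $n\in\N$, $\lambda>0$ and bounded $1$-Lipschitz $f:E^n\to\R$,
\begin{equation}\label{eq:dual}
\sup_{\nu\in\cP(E^n)}\big(\lambda\,\nu(f)-I(\nu\,|\,\mun)\big)\le\lambda\,\mun(f)+\frac{C\lambda^2}{4}.
\end{equation}

The left side has a spectral meaning. For $f\in B(E^n)$, the Feynman-Kac formula (see, e.g., \cite[Section 2.1]{GLWY}) states that $\mathrm P^f_{n,t}=e^{t(\LL_n+f)}$ on $L^2(\mun)$. The operator $\LL_n+f$ is self-adjoint and bounded above. Let $\Lambda(f)$ be the maximum of its spectrum. By the spectral theorem, $e^{t(\LL_n+f)}$ has norm $e^{t\Lambda(f)}$, and $\Lambda(f)$ is the supremum of the quadratic form $\mun(fg^2)-\cE^{\oplus n}(g,g)$ over unit vectors $g\in\DD(\cE^{\oplus n})$. Both the norm and this supremum can be computed on $g\ge0$. Indeed, $|\mathrm P^f_{n,t}g|\le\mathrm P^f_{n,t}|g|$, and passing from $g$ to $|g|$ does not increase a Dirichlet form \cite[Theorem 1.4.1]{FOT}. Writing $\nu=g^2\mun$, we obtain the well-known identity
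\begin{equation}\label{eq:spectral}
\frac1t\log\|\mathrm P^f_{n,t}\|=\Lambda(f)=\sup_{\nu\in\cP(E^n)}\big(\nu(f)-I(\nu\,|\,\mun)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}, $(1)\Rightarrow(2)$]
Condition (1) implies that
\begin{equation}\label{eq:one}
\int_E\big(u-\mu(v)\big)h^2\,\dd\mu\le\cE(h,h)
\end{equation}
whenever $0\le h\in\DD(\cE)$ and $u,v\in B(E)$ satisfy $u(y)-v(z)\le d^2(y,z)/C$. Indeed, by homogeneity we may take $\mu(h^2)=1$, and then the left side is at most $W_2^2(h^2\mu,\mu)/C$.

Let $n,\lambda,f$ be as in \eqref{eq:dual}, and let $\nu=g^2\mun\in\cP(E^n)$ with $0\le g\in\DD(\cE^{\oplus n})$. For $0\le k\le n$, define
\[
F_k(x)\coloneqq\sup\big\{\lambda f(z)-d_n^2(x,z)/C:\ z\in E^n,\ z_i=x_i\text{ for all }i>k\big\}.
\]
These functions are bounded and lower semicontinuous, hence Borel. We have $F_0=\lambda f$, and $F_n\le\lambda f+C\lambda^2/4$ because $f$ is $1$-Lipschitz. If $x$ and $x'$ agree outside coordinate $k$, then each $z$ allowed in $F_{k-1}(x)$ is allowed in $F_k(x')$, and $d_n^2(x',z)=d_n^2(x,z)+d^2(x_k,x_k')$. Therefore
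\begin{equation}\label{eq:step}
F_{k-1}(x)-F_k(x')\le d^2(x_k,x'_k)/C.
\end{equation}

Let $G_k$ be $F_k$ with its first $k$ variables integrated against $\mu^{\otimes k}$, still regarded as a function on $E^n$. Fix $k\ge1$ and $x_{-k}$. Integrating only the first $k-1$ variables of $F_{k-1}$ and $F_k$ leaves two functions $u$ and $v$ of the $k$th variable, with $u=G_{k-1}(\cdot,x_{-k})$ and $\mu(v)=G_k(x)$. By \eqref{eq:step}, this pair may be used in \eqref{eq:one}. Take $h=g(\cdot,x_{-k})$ and integrate over $x_{-k}$ to get
\[
\nu(G_{k-1})-\nu(G_k)\le\int_{E^n}\cE\big(g(\cdot,x_{-k}),g(\cdot,x_{-k})\big)\,\mun(\dd x).
\]
Summing over $k$ gives $\lambda\,\nu(f)-\mun(F_n)\le I(\nu\,|\,\mun)$. With the bound on $F_n$, this is \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, $(2)\Rightarrow(3)$]
The case $\lambda=0$ is trivial, and changing the sign of $f$ reduces us to $\lambda>0$. For bounded $f$, combine \eqref{eq:dual} and \eqref{eq:spectral}.

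In general, $f\in L^1(\mun)$ by the moment assumption. Its truncations $f_j=(-j)\vee(f\wedge j)$ are $1$-Lipschitz, and $\mun(f_j)\to\mun(f)$. By stationarity, $\int_0^t|f(\bX_s)|\,\dd s$ is finite $\PP^n_{\mun}$-a.s., so $\int_0^tf_j(\bX_s)\,\dd s\to\int_0^tf(\bX_s)\,\dd s$ a.s. Two applications of Fatou's lemma give $\|\mathrm P^{\lambda f}_{n,t}g\|_2\le\liminf_j\|\mathrm P^{\lambda f_j}_{n,t}g\|_2$ for $g\ge0$, and the bound passes to $f$.
\end{proof}

In the last two steps we subtract a constant from $f$ so that $\mun(f)=0$, and we write $A_t\coloneqq\frac1t\int_0^tf(\bX_s)\,\dd s$.

\begin{proof}[Proof of Theorem \ref{th:main}, $(3)\Rightarrow(4)$]
Let $h=\dd\nu/\dd\mun$ and $\lambda=2r/C$. The Markov and Cauchy-Schwarz inequalities give
\[
\PP^n_\nu(A_t\ge r)\le e^{-\lambda tr}\langle h,\mathrm P^{\lambda f}_{n,t}1\rangle\le\|h\|_2\,e^{-t(\lambda r-C\lambda^2/4)}=\|h\|_2\,e^{-tr^2/C}.\qedhere
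\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, $(4)\Rightarrow(2)$]
Let $n,\lambda,f$ be as in \eqref{eq:dual}, and put $b=C\lambda^2/4$. By \eqref{eq:spectral}, we must show that $\Lambda(\lambda f)\le b$. Using (4) with $\nu=\mun$ and the inequality $\lambda r-r^2/C\le b$, we find
\[
\E^n_{\mun}\big[e^{\lambda tA_t}\big]\le1+\lambda t\int_0^{\|f\|_\infty}e^{\lambda tr}\,\PP^n_{\mun}(A_t\ge r)\,\dd r\le1+\lambda t\|f\|_\infty e^{tb}.
\]
Let $g\in B(E^n)$, and let $\sigma_g$ be its spectral measure for $\LL_n+\lambda f$. Then
\[
\int_\R e^{ts}\,\sigma_g(\dd s)=\langle g,\mathrm P^{\lambda f}_{n,t}g\rangle=\E^n_{\mun}\big[g(\bX_0)g(\bX_t)e^{\lambda tA_t}\big]\le\|g\|_\infty^2\big(1+\lambda t\|f\|_\infty e^{tb}\big).
\]
Letting $t\to\infty$ shows that $\sigma_g((b,\infty))=0$. So the spectral projection for $(b,\infty)$ annihilates every bounded function. These are dense in $L^2(\mun)$, so the projection is zero and $\Lambda(\lambda f)\le b$.
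\end{proof}

We have shown (1) $\Leftrightarrow$ (2) and (2) $\Rightarrow$ (3) $\Rightarrow$ (4) $\Rightarrow$ (2), which proves Theorem \ref{th:main}.

\begin{remark}
Ergodicity was never used. The moment assumption served only to make Lipschitz functions integrable, so a finite first moment is enough, and (1) $\Leftrightarrow$ (2) needs no moment at all.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gozlan}
N.~Gozlan, \emph{A characterization of dimension free concentration in terms of transportation inequalities}, Ann. Probab. \textbf{37} (2009), 2480--2498.

\bibitem{GL}
N.~Gozlan and C.~L\'eonard, \emph{A large deviation approach to some transportation cost inequalities}, Probab. Theory Related Fields \textbf{139} (2007), 235--283.

\bibitem{GLWY}
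A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao, \emph{Transportation-information inequalities for Markov processes}, Probab. Theory Related Fields \textbf{144} (2009), 669--695.

\bibitem{LY}
D.~Lacker and L.~C. Yeung, \emph{A characterization of transportation-information inequalities for Markov processes in terms of dimension-free concentration}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{59} (2023), 364--377. Numbering follows arXiv:2012.02304.

\bibitem{Maurey}
B.~Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. \textbf{1} (1991), 188--197.

\bibitem{Villani}
C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Wu}
L.~Wu, \emph{A deviation inequality for non-reversible Markov processes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 435--445.

\bibitem{WuUI}
L.~Wu, \emph{Uniformly integrable operators and large deviations for Markov processes}, J. Funct. Anal. \textbf{172} (2000), 301--376.

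\bibitem{Yu}
L.~Yu, \emph{Asymptotics for Strassen's optimal transport problem}, arXiv:1912.02051.

\bibitem{YT}
L.~Yu and V.~Y.~F. Tan, \emph{Asymptotic coupling and its applications in information theory}, arXiv:1712.06804.

\end{thebibliography}

\end{document}
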